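\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Cc}{C^{\infty}_{\mathrm{c}}}
\newcommand{\WF}{\mathrm{WF}'}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
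\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Stress tensor bounds]{On microlocalisation and sharp stress tensor bounds for pointwise quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stress tensor bounds, Wick polynomials, Hadamard states, Pauli--Jordan operator}

\begin{document}

\begin{abstract}
We prove that pointwise quantum fields on a globally hyperbolic spacetime of dimension $n\geq3$ are bounded by powers of a locally averaged energy density. For a linear bosonic field, the expectation value at a point of a Wick polynomial of dimension $d$ is controlled by the moment of order $2d+1$ of the averaged energy density, uniformly over all Hadamard states. No smaller order works. The average may be taken with a standard bump function of arbitrarily small support. It may not be taken with an arbitrary function: in Minkowski spacetime we construct a weight, equal to one near the origin, and Hadamard states in which every moment stays bounded while the field at the origin diverges. The proofs rest on the microlocal splitting of the Pauli--Jordan operator into two positive parts.
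\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A quantum field $A(x)$ at a point is too singular to be an operator. In Minkowski spacetime its singularity is measured by the Hamiltonian $H$, through estimates
\[
	|\langle\Psi,A(x)\Psi\rangle|\leq C\,\langle\Psi,(1+H)^{k}\Psi\rangle .
\]
These $H$-bounds are the basis on which Fredenhagen and Hertel~\cite{FH} recovered point fields from local algebras, and on which Bostelmann~\cite{Bos} derived operator product expansions. A general curved spacetime has no Hamiltonian. Physical states are instead selected by the Hadamard condition, which makes the expectation values of all Wick polynomials finite~\cite{BF,HW}. This condition is qualitative, and does not say how large those values can be in a state of given energy.

The search for a local and covariant version of the $H$-bounds was proposed by Sanders~\cite{San12}, who later put forward the averaged energy density $T=T_{\mu\nu}(v^{\mu}v^{\nu}F^{2})$ as the substitute for $H$~\cite{San24}. Here $v$ is a timelike vector field and $F$ a test function. For the massive minimally coupled scalar field and all Hadamard states $\omega$ he proved
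\[
	\omega\big(\phi(f)^{*}\phi(f)\big)\leq C\big(\omega(T)+c\big)\quad\text{if $F=1$ on $\supp f$},
\]
in every dimension. In two spacetime dimensions he also proved $|\omega(\phi(x))|\leq C(\omega(T)+c)$ whenever $F=1$ near $x$. To our knowledge, no bound by the local energy has been obtained for the pointwise field in higher dimensions, or for pointwise composite fields. Such bounds need higher powers of $T$. These cannot be reached by comparing $T$ with a simpler operator, because operator inequalities are not preserved by taking powers.

Our tool comes from the work of Islam and Strohmaier~\cite{IS} on Feynman propagators, which extends the theory of Duistermaat and H\"ormander~\cite{DH} to vector bundles. They describe the Pauli--Jordan operator as a Lagrangian distribution whose symbol is transported along null geodesics. They split it into two parts, one for each half of the light cone, each of which has a sign modulo smoothing operators, and they use these signs to construct states. We apply the splitting to the operator that represents the commutator with $T$. On one half of the light cone all its powers are then positive. As a result the binomial expansion of a moment of $T$ consists of positive terms and lower order errors, and each positive term controls a Sobolev norm of the field.

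This article has three purposes. The first is to prove stress tensor bounds for all Wick polynomials, in all Hadamard states, on every globally hyperbolic spacetime of dimension at least three (Theorem~\ref{thm:main}). The second is to show that the power of $T$ in these bounds is the least possible integer (Theorem~\ref{thm:sharp}). The third is to show that the shape of $F$ matters: for general $F$, the two-dimensional result of~\cite{San24} has no analogue in higher dimensions, whatever power is used (Theorem~\ref{thm:failure}).

Several other ideas are borrowed. Writing $T$ as a sum of squares by splitting frequencies is the method by which Fewster~\cite{Few} and Fewster and Smith~\cite{FSm} proved quantum energy inequalities. Moving annihilation operators through powers of a Hamiltonian is familiar from the higher order estimates of constructive field theory~\cite{Ros}. The fact that a localised energy defines a pseudodifferential operator, elliptic on the rays that meet the region of localisation, is used in control theory~\cite{DL}.

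\section{Setting and main results}\label{sec:setup}

\subsection{Fields and states}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\geq3$. We write $M=\R\times\Sigma$ using a Cauchy temporal function $t$~\cite{BS}, and denote restriction to $\Sigma_{t}=\{t\}\times\Sigma$ by $\rho_{t}$. The causal future and past of a set $K$ are $J^{\pm}(K)$, and $J(K)$ is their union. Let $E\to M$ be a real vector bundle with a positive definite metric, and let $P$ be a real, formally selfadjoint, normally hyperbolic operator on $E$. Sections are complexified, and $(\cdot,\cdot)$ is the $L^{2}$ product, antilinear in the first entry. A \emph{solution} is a smooth section $\Phi$ with $P\Phi=0$.

Operators are identified with their kernels, and $\equiv$ denotes equality modulo smooth kernels. We write $A^{*}$ for the formal adjoint, $\bar Af=\overline{A\bar f}$, and $\WF(A)$ for the twisted wavefront set. If $A$ is a classical pseudodifferential operator of order $r$, we write $A\in\Psi^{r}$ and denote its essential support by $\ES(A)$.

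Let $G=G^{\ret}-G^{\adv}$ be the Pauli--Jordan operator of $P$~\cite{BGP}. The commutator function $S$ equals $\ri G$, up to a sign fixed by convention. Let $N_{+}$ and $N_{-}=-N_{+}$ be the two halves of the bundle of nonzero null covectors. We fix a Hadamard two-point function $W$, and label the halves so that
\begin{equation}\label{eq:W}
	PW=WP=0,\qquad W\geq0,\qquad W-\bar W=S,\qquad \WF(W)\subset N_{+}\times N_{+}.
\end{equation}
Such a $W$ exists by~\cite[Thm.~1.4]{IS} and~\cite[Cor.~5]{FS}.

Let $\cW$ be the algebra of Wick polynomials~\cite{HW}. It is spanned by the normal products $\wick{\phi^{\otimes m}}(f)$, taken modulo the field equation and multiplied by Wick's theorem with contraction $W$. Here $f$ is a compactly supported distribution on $M^{m}$, and at no point of its wavefront set do all the covectors lie in the same closed half of the causal cone. For a test section $f$ we put $\phi[f]=(f,\phi)$. Then
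\[
	\phi[f]^{*}=\phi[\bar f],\qquad \big[\phi[f],\phi[f']^{*}\big]=(f,Sf'),
\]
and $\phi[f]=0$ if $(f,\Phi)=0$ for all solutions $\Phi$.

A state $\omega$ on $\cW$ is called \emph{Hadamard} if it is given by smooth functions
\[
	s^{\omega}_{m}(x_{1},\dots,x_{m})=\omega\big(\wick{\phi(x_{1})\otimes\dots\otimes\phi(x_{m})}\big),\qquad m\geq1 .
\]
This agrees with the usual condition on the two-point function~\cite{HR,San10,Few25}. We do not assume that $\omega$ is quasifree. The state $\omega_{0}$ with all $s_{m}=0$ is the quasifree state defined by $W$. Every unit vector in the GNS pre-Hilbert space of a Hadamard state again defines a Hadamard state, by Wick's theorem and the wavefront condition on the elements of $\cW$.

Let $D$ be a real first order differential operator from $E$ to another real bundle with a positive definite metric. We assume that its principal symbol is injective at null covectors, and that $ID=1$ for some bundle map $I$. For a real weight $F\in\Cc(M)$ put
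\begin{equation}\label{eq:T}
	\psi=FD\phi,\qquad Q=D^{*}F^{2}D,\qquad T=\tfrac12\,\wick{(\psi,\psi)}\in\cW .
\end{equation}
For a massive scalar field and $D\phi=(\nabla\phi,\mathrm m\phi)$ this is the averaged energy density, up to a constant (Section~\ref{sec:KG}). Lemma~\ref{lem:qei} provides a constant $c$ such that
\[
	\tau:=T+c
\]
satisfies $\omega(\tau)\geq1$ in every Hadamard state.

\subsection{Stress tensor bounds}

\begin{definition}[Admissible weights]\label{def:adm}
Let $p\in\Sigma_{0}$ and $F(p)\neq0$. The weight $F$ is \emph{admissible at $p$} if it is of one of the following types.
\begin{enumerate}[label=(\Roman*)]
	\item Every point of $\supp F$ that lies on a null geodesic through $p$ belongs to
	\[
		\cO:=M\setminus J\big(\Sigma_{0}\cap\{F=0\}\big),
	\]
	the domain of dependence of $\Sigma_{0}\cap\{F\neq0\}$.
	\item $F=f_{0}\,\re^{-1/\varrho}$ on $\cO:=\{\varrho>0\}$ and $F=0$ elsewhere. Here $f_{0}$ and $\varrho$ are smooth, $f_{0}$ has no zeros, and $\{\varrho\geq0\}$ is compact. Every null geodesic through $p$ meets $\{\varrho\geq0\}$ in a single segment, and the derivative of $\varrho$ along the geodesic is nonzero at the zeros of $\varrho$.
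\end{enumerate}
\end{definition}

Type (II) covers the usual bump functions, and type (I) covers short time averages of the energy in a ball. Both types contain weights of arbitrarily small support that equal one near $p$ (Section~\ref{sec:weights}).

Derivatives below are taken in coordinates $(t,y)$ and a real frame of $E$ near $p$. For multi-indices $\alpha_{1},\dots,\alpha_{m}$ we set
\begin{equation}\label{eq:e}
	e_{i}=n-2+2|\alpha_{i}|,\qquad e=e_{1}+\dots+e_{m}.
\end{equation}
Thus $e/2$ is the engineering dimension of $\wick{\partial^{\alpha_{1}}\phi\cdots\partial^{\alpha_{m}}\phi}$.

\begin{theorem}[Stress tensor bounds]\label{thm:main}
Let $F$ be admissible at $p$. There is a neighbourhood $U_{0}$ of $p$ with the following property. For all $m\geq1$ and all $\alpha_{1},\dots,\alpha_{m}$ there is a constant $C$ such that
\begin{equation}\label{eq:main}
	\big|\partial_{x_{1}}^{\alpha_{1}}\cdots\partial_{x_{m}}^{\alpha_{m}}s^{\omega}_{m}(x_{1},\dots,x_{m})\big|\leq C\,\omega(\tau^{e+1})
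\end{equation}
for all $x_{1},\dots,x_{m}\in U_{0}$ and all Hadamard states $\omega$. In particular, a Wick polynomial $A$ whose monomials have dimension at most $d\in\frac12\mathbb N$ satisfies
\[
	|\omega(A(x))|\leq C\,\omega(\tau^{2d+1}),\qquad x\in U_{0}.
\]
\end{theorem}

The last statement includes the locally covariant Wick polynomials of~\cite{HW}. These differ from ours by monomials of lower dimension with smooth coefficients. The moments in~\eqref{eq:main} are algebraic, and no selfadjointness property of $T$ is needed.

\begin{theorem}[Optimality of the power]\label{thm:sharp}
Let $F$ be any weight, and let $A(p)$ be a component of $\wick{\partial^{\alpha_{1}}\phi\otimes\dots\otimes\partial^{\alpha_{m}}\phi}(p)$. There are no constants $C,c'$ and no integer $0\leq k\leq e$ such that $|\omega(A(p))|\leq C\,\omega((T+c')^{k})$ for all Hadamard states $\omega$.
\end{theorem}

For the field itself the optimal power is therefore $n-1$. At $n=2$ this formula gives the power one found in~\cite{San24}. In that dimension it suffices that $F=1$ near the point. In higher dimensions it does not.

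\begin{theorem}[Failure for general weights]\label{thm:failure}
Consider the massive scalar field on Minkowski spacetime of dimension $n\geq3$, and let $T$ be its averaged energy density. There are a weight $0\leq F\leq1$, equal to one near the origin, and Hadamard states $\omega_{j}$ such that
\[
	\sup_{j}|\omega_{j}(T^{k})|<\infty\quad\text{for every }k,\qquad\text{and}\qquad\omega_{j}(\phi(0))\to\infty .
\]
\end{theorem}

The weight in this example has two components joined by a light ray. Deleting the second component can restore the bound, so increasing the weight can destroy it. We do not obtain a necessary and sufficient condition on $F$, and we do not treat Dirac or gauge fields.

\section{Microlocalisation}

\subsection{Lagrangian distributions on the geodesic relation}

Let $C_{+}\subset N_{+}\times N_{+}$ consist of the pairs of covectors that lie on one bicharacteristic. We abbreviate by $I^{\mu}$ the classical Lagrangian distributions $I^{\mu}(M\times M,C_{+}')$ with values in the relevant homomorphism bundle. The following facts will be used.
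\begin{enumerate}[label=(F\arabic*)]
	\item $W\in I^{-3/2}$, and its principal symbol is everywhere invertible. Indeed, $G$ is a Lagrangian distribution of order $-3/2$ on the null geodesic relation, with symbol given by parallel transport~\cite[Thm.~2.15]{IS}. By~\eqref{eq:W}, $W$ is the part of $S$ on $C_{+}$.
	\item Composition on either side with a properly supported operator in $\Psi^{r}$ maps $I^{\mu}$ to $I^{\mu+r}$ and multiplies principal symbols. If $Y\in I^{\mu}$ and $YP\equiv0$, then the principal symbol of $Y$ satisfies a linear homogeneous transport equation along the bicharacteristics in the second variable. This equation depends only on $P$~\cite[Thm.~E.1]{IS}.
	\item If $Y\in I^{\mu}$ and $Y'\in I^{\mu'}$, then $YQY'\in I^{\mu+\mu'+5/2}$. The composition of $C_{+}$ with itself is clean with excess one, and the support of $Q$ makes it proper~\cite[Thm.~25.2.3]{H4}. Also $YQ\bar Y'\equiv0$ and $\bar YQY'\equiv0$, because $N_{+}$ and $N_{-}$ are disjoint~\cite[Thm.~8.2.14]{H1}.
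	\item If $Y\in I^{\mu}$, then $\rho_{t}Y\rho_{t'}^{*}$ is a smooth family of Fourier integral operators of order $\mu+1/2$ associated with canonical graphs. They are pseudodifferential for $t=t'$. Their principal symbols are nonzero scalar multiples of the restriction of the symbol of $Y$. These compositions are transversal, since each bicharacteristic crosses $\Sigma_{t}$ transversally and exactly once, and restriction of covectors identifies $N_{+}|_{\Sigma_{t}}$ with $T^{*}\Sigma_{t}\setminus0$.
\end{enumerate}

Put
\begin{equation}\label{eq:w}
	w=FDWD^{*}F,\qquad \sA=FDSD^{*}F=w-\bar w .
\end{equation}
These operators have compactly supported kernels and preserve $\Cc$. We have $w\geq0$ and $w\bar w\equiv\bar ww\equiv0$. Writing $\psi[v]=\phi[D^{*}Fv]$, the commutation relations give
\begin{equation}\label{eq:comm}
	\big[\phi[f],T\big]=\phi[QSf],\qquad \big[\psi[v],T\big]=\psi[\sA v].
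\end{equation}

\subsection{Microlocal inverse of the commutator}

Let $\cE_{F}\subset N_{+}$ be the open set of covectors whose null geodesic meets $\{F\neq0\}$.

\begin{lemma}\label{lem:div}
Let $V\subset M$ be open, and let $Y\in I^{\mu}$ satisfy $YP\equiv0$. Suppose that the first components of $\WF(Y)$ lie in a closed conic set $\Gamma\subset\cE_{F}$ whose base is a compact subset of $V$. Then
\[
	Y\equiv BWQW
\]
for some $B\in\Psi^{\mu+1/2}$ with kernel compactly supported in $V\times V$. The set $\ES(B)$ can be placed in any conic neighbourhood of $N_{+}$.
\end{lemma}

\begin{proof}
By (F3), $WQW\in I^{-1/2}$. With the measures on the slices induced by the volume form,
\[
	\rho_{t}WQW\rho_{t}^{*}=\int A_{s}^{*}A_{s}\,\rd s,\qquad A_{s}=\rho_{s}FDW\rho_{t}^{*}.
\]
By (F4), $A_{s}$ has order zero and is associated with a canonical graph. Hence $A_{s}^{*}A_{s}$ is a pseudodifferential operator with nonnegative principal symbol. By (F1) and the assumption on $D$, this symbol is positive definite at a covector whose geodesic crosses $\Sigma_{s}$ at a point where $F\neq0$. Integrating in $s$ and using (F4), we see that the symbol of $WQW$ is invertible on the diagonal of $\cE_{F}\times\cE_{F}$. By (F2) it is invertible on all of $C_{+}\cap(\cE_{F}\times\cE_{F})$.

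The symbols of $Y$ and $WQW$ satisfy the same transport equation in the second variable. So $b=\sigma_{Y}\,\sigma_{WQW}^{-1}$ depends only on the first variable. It is a homogeneous symbol on $N_{+}$ supported in $\Gamma$. Extend it off $N_{+}$ by a homogeneous retraction and a cutoff, and quantise it to an operator $B_{0}$ with $\ES(B_{0})\cap N_{+}\subset\Gamma$. Then $Y-B_{0}WQW\in I^{\mu-1}$ satisfies the hypotheses with the same $\Gamma$. Iteration and asymptotic summation give $B$.
\end{proof}

\subsection{Localisation of the remainder}

Lemma~\ref{lem:div} leaves a smoothing remainder. In general this remainder involves the field in regions where $F$ vanishes, and $T$ gives no control there. Admissibility is what allows us to express it through $\psi$.

\begin{proposition}\label{prop:inv}
Let $F$ be admissible at $p$. There is a neighbourhood $U$ of $p$ with the following property. Let $A\in\Psi^{r}$ have kernel compactly supported in $U\times U$, with $\ES(A)\cap N_{-}=\emptyset$. Then there are $B\in\Psi^{r-1}$ with the same two properties and a compactly supported smooth kernel $R$ such that
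\begin{equation}\label{eq:inv}
	A\Phi=BWQ\Phi+RFD\Phi\qquad\text{for all solutions }\Phi .
\end{equation}
The set $\ES(B)$ can be placed in any conic neighbourhood of $N_{+}$.
\end{proposition}

\begin{proof}
In a globally hyperbolic spacetime the null geodesic relation is closed, and null geodesics leave compact sets locally uniformly. We can therefore choose $U$, with compact closure in $\cO\cap\{F\neq0\}$, so that the condition in Definition~\ref{def:adm} holds for all null geodesics through $\bar U$. Each of these geodesics meets $\cO$ in an interval. For type (II) this is part of the condition, and for type (I) the open set $\cO$ is causally convex.

Lemma~\ref{lem:div}, applied to $Y=AW$, gives $B$ with $BWQW\equiv AW$. Put $X=A^{*}-QWB^{*}$. Since $A\bar W\equiv0$ and $WQ\bar W\equiv0$, we have $SX\equiv0$. It suffices to show that
\begin{equation}\label{eq:goal}
	X=PZ+D^{*}FR^{*},
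\end{equation}
where $Z$ has a compactly supported kernel and $R$ is as stated. Pairing with a solution then gives~\eqref{eq:inv}.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:step1}
	QWB^{*}=PZ_{1}+X_{1}+D^{*}FR_{1},
\end{equation}
where all kernels are compactly supported, $R_{1}$ is smooth, $X_{1}$ is supported in $\cO\times U$, and $\WF(X_{1})\subset C_{+}$. For type (II) this is Lemma~\ref{lem:boundary}. For type (I), choose $\zeta\in\Cc(\cO)$ equal to one near the compact set of points of $\supp F$ that lie on null geodesics through $\bar U$. Then take $Z_{1}=0$, $X_{1}=D^{*}F\zeta FDWB^{*}$ and $R_{1}=(1-\zeta)FDWB^{*}$.

\emph{Step 2.} The operator $X_{2}=A^{*}-X_{1}$ is supported in $K\times U$ for a compact set $K\subset\cO$, and $SX_{2}\equiv0$. Hence
\[
	Z_{2}:=G^{\ret}X_{2}\equiv G^{\adv}X_{2}.
\]
Suppose that $(z,\zeta;x,\xi)\in\WF(Z_{2})$ and $z\notin K$. The first expression for $Z_{2}$ shows that $z$ lies on the null geodesic determined by $(x,\xi)$, to the future of a point of $K$ on that geodesic. The second shows that it also lies to the past of such a point.

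Let $K'$ be the union of $K$ and all segments, with endpoints in $K$, of null geodesics through $\bar U$. This is a compact subset of $\cO$, and $Z_{2}$ is smooth for $z\notin K'$. If $\chi\in\Cc(\cO)$ equals one near $K'$, then
\[
	R_{2}:=X_{2}-P\chi Z_{2}=P(1-\chi)Z_{2}
\]
is a smooth kernel, compactly supported in $\cO\times U$.

\emph{Step 3.} A smooth kernel $R'$ compactly supported in $\{F\neq0\}\times U$ equals $D^{*}F(F^{-1}I^{*}R')$. For type (II) this applies to $R_{2}$ and proves~\eqref{eq:goal}. For type (I), let $\vartheta(t)$ be smooth, equal to $0$ for $t\leq-\delta$ and to $1$ for $t\geq\delta$. For every test section $f$,
\begin{equation}\label{eq:slice}
	f=[P,\vartheta]Gf+P\big((1-\vartheta)G^{\ret}f+\vartheta G^{\adv}f\big),
\end{equation}
and the last bracket is compactly supported. By the definition of $\cO$, the set $J(\supp\chi)\cap\{|t|\leq\delta\}$ is a compact subset of $\{F\neq0\}$ when $\delta$ is small. So~\eqref{eq:slice} replaces $R_{2}$ by $R'=[P,\vartheta]GR_{2}$, which has the required support.
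\end{proof}

\begin{corollary}\label{cor:inv}
Let $A$ be as in Proposition~\ref{prop:inv}, with $r=0$. For every $j\geq0$ there are $B_{j}\in\Psi^{-j-1}$, with kernel compactly supported in $U\times U$ and essential support close to $N_{+}$, and a compactly supported smooth kernel $R_{j}$, such that
\[
	A\Phi=B_{j}WD^{*}Fw^{j}FD\Phi+R_{j}FD\Phi\qquad\text{for all solutions }\Phi .
\]
\end{corollary}

\begin{proof}
Apply the proposition $j+1$ times, to the solutions $\Phi,WQ\Phi,\dots,(WQ)^{j}\Phi$. We have $FD(WQ)^{i}=w^{i}FD$, and a smooth kernel composed with $w^{i}$ is smooth.
\end{proof}

\section{Energy estimates from the Pauli--Jordan operator}

Let $\omega$ be a Hadamard state, with GNS pre-Hilbert space $\cD$ and cyclic vector $\Omega$. Constants in this section do not depend on $\omega$ or on vectors in $\cD$. Admissibility is not used before Section~\ref{sec:proof}.

\subsection{Positivity}

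For $\Psi,\Psi'\in\cD$ define an operator $\beta_{\Psi',\Psi}$ by
\[
	(v,\beta_{\Psi',\Psi}v')=\langle\psi[v']\Psi',\psi[v]\Psi\rangle .
\]
By Wick's theorem,
\begin{equation}\label{eq:beta}
	\beta_{\Psi',\Psi}=\langle\Psi',\Psi\rangle\,\bar w+\sigma,\qquad\sigma(x,x')=\langle\Psi',\wick{\psi(x)\otimes\psi(x')}\Psi\rangle .
\end{equation}
The kernel $\sigma$ is smooth, symmetric and compactly supported.

Suppose that $A$ and $\beta$ have compactly supported kernels, that $\WF(\beta)\subset N_{-}\times N_{-}$, and that both components of every point of $\WF(A)$ are nonzero and outside $N_{-}$. Then $A\beta$ has a smooth kernel, and its trace is the pairing of the two kernels in the sense of~\cite[Thm.~8.2.10]{H1}. Moreover
\begin{equation}\label{eq:tr}
	A\geq0,\ \beta\geq0\quad\Longrightarrow\quad\Tr(A\beta)\geq0 .
\end{equation}
To see this, replace $A$ and $\beta$ by $J_{\epsilon}AJ_{\epsilon}^{*}$ and $J_{\epsilon}\beta J_{\epsilon}^{*}$, where $J_{\epsilon}$ is a mollifier. These are nonnegative Hilbert--Schmidt operators. They converge in the H\"ormander topologies, in which the pairing is sequentially continuous.

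Choose real functions $\chi_{i}$, supported in finitely many charts $(t,y)$, with $\sum\chi_{i}^{2}\leq1$ and equality near $\supp F$. In each chart use an orthonormal frame and identify sections with half-densities. Choose symbols $0\leq\theta_{i}(\xi)\leq1$ of order zero with $\theta_{i}(\xi)+\theta_{i}(-\xi)=1$, such that $\theta_{i}=1$ for large $\xi$ in a conic neighbourhood of the covectors of $N_{+}$ over $\supp\chi_{i}$. Put
\[
	\Theta=\sum_{i}\chi_{i}\,\theta_{i}(-\ri\partial)\,\chi_{i}.
\]
Then $0\leq\Theta\leq1$ and $\Theta+\bar\Theta=\sum\chi_{i}^{2}$, both exactly. Microlocally, $\Theta$ vanishes near $N_{-}$, and it is the identity near $N_{+}$ over $\supp F$. By~\eqref{eq:w},
\begin{equation}\label{eq:split}
	\Theta\sA^{l}\equiv w^{l}\geq0,\qquad l\geq1 .
\end{equation}

\begin{lemma}\label{lem:qei}
Let $c=1+\Tr(\Theta\bar w)$ and $\tau=T+c$. Then
\begin{equation}\label{eq:qei}
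	\langle\Psi',\tau\Psi\rangle=\Tr(\Theta\beta_{\Psi',\Psi})+\langle\Psi',\Psi\rangle .
\end{equation}
In particular $\tau\geq1$ on $\cD$.
\end{lemma}

\begin{proof}
The operator $\bar\Theta$ is the transpose of $\Theta$, and $\sigma$ is symmetric. Hence
\[
	\langle\Psi',T\Psi\rangle=\tfrac12\Tr\sigma=\tfrac12\Tr\big((\Theta+\bar\Theta)\sigma\big)=\Tr(\Theta\sigma).
\]
Now use~\eqref{eq:beta} and~\eqref{eq:tr}.
\end{proof}

For integers $k\geq0$ put
\[
	\langle\Psi',\Psi\rangle_{k}=\langle\Psi',\tau^{k}\Psi\rangle,\qquad\|\Psi\|_{k}^{2}=\langle\Psi,\Psi\rangle_{k}.
\]
These are inner products. The norms increase with $k$, since $\tau-1\geq0$ and $\tau(\tau-1)=(\tau-1)^{2}+(\tau-1)\geq0$.

\subsection{Higher order estimates}

The first estimate concerns smooth test sections. For $k=0$ it is a form of the bound in~\cite{San24}. We write $|v|_{N}$ for the $C^{N}$ norm on a fixed compact neighbourhood of the supports of the $\chi_{i}$.

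\begin{lemma}\label{lem:low}
For every $k$ there are $C$ and $N$ such that $\|\psi[v]\Psi\|_{k}\leq C|v|_{N}\|\Psi\|_{k+1}$.
\end{lemma}

\begin{proof}
Let $k=0$. By the Cauchy--Schwarz inequality, the operator $(v,\Theta v)\Theta-(\Theta v)(\Theta v,\cdot)$ is nonnegative. So~\eqref{eq:tr} and~\eqref{eq:qei} give
\[
	\|\psi[\Theta v]\Psi\|^{2}\leq(v,\Theta v)\Tr(\Theta\beta_{\Psi,\Psi})\leq C|v|_{0}^{2}\|\Psi\|_{1}^{2}.
\]
We have $\psi[v]=\psi[\Theta v]+\psi[\Theta\bar v]^{*}$. The commutator of $\psi[\Theta\bar v]$ with its adjoint is a number of size $O(|v|_{N}^{2})$. This proves the case $k=0$.

For $k=1$ put $x=\|\psi[v]\Psi\|_{1}$. By~\eqref{eq:comm} and the case $k=0$,
\[
	x^{2}=\langle\psi[\bar v]\psi[v]\Psi,\tau\Psi\rangle-\langle\psi[v]\Psi,\psi[\sA v]\Psi\rangle\leq C|v|_{N}\,x\,\|\Psi\|_{2}+C|v|_{N}^{2}\|\Psi\|_{1}^{2},
\]
after increasing $N$. Hence $x\leq C|v|_{N}\|\Psi\|_{2}$. For $k=2j$ or $k=2j+1$, use these two cases together with
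\[
	\tau^{j}\psi[v]=\sum_{l=0}^{j}(-1)^{l}\binom jl\psi[\sA^{l}v]\tau^{j-l}.\qedhere
\]
\end{proof}

The next estimate trades powers of $\tau$ for regularity. Put $w_{0}=\Theta$, and $w_{l}=w^{l}$ for $l\geq1$.

\begin{proposition}\label{prop:high}
Let $k,l\geq0$. Suppose that $v\in\Cc$ satisfies $|(v,v')|^{2}\leq L^{2}(v',w_{l}v')$ for all $v'\in\Cc$. Then
\[
	\|\psi[v]\Psi\|_{k}\leq C_{k,l}\,L\,\|\Psi\|_{k+l+1}.
\]
\end{proposition}

\begin{proof}
Fix $\Psi$, and define nonnegative operators $\beta_{k}$ by $(v,\beta_{k}v')=\langle\psi[v']\Psi,\psi[v]\Psi\rangle_{k}$. Moving $\tau^{k}$ through $\psi[v]$ with~\eqref{eq:comm} gives
\begin{equation}\label{eq:binom}
	\beta_{\Psi,\tau^{k}\Psi}=\sum_{l=0}^{k}\binom kl\sA^{l}\beta_{k-l}.
\end{equation}
By~\eqref{eq:beta} and induction, $\WF(\beta_{k})\subset N_{-}\times N_{-}$.

A compactly supported smooth kernel $R$ has an expansion in local Fourier series with rapidly decreasing coefficients. Lemma~\ref{lem:low} therefore gives
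\begin{equation}\label{eq:smooth}
	|\Tr(R\beta_{k})|\leq C_{R,k}\|\Psi\|_{k+1}^{2}.
\end{equation}
Apply~\eqref{eq:qei} to the pair $\Psi,\tau^{k}\Psi$ and insert~\eqref{eq:binom}:
\[
	\|\Psi\|_{k+1}^{2}=\|\Psi\|_{k}^{2}+\sum_{l=0}^{k}\binom kl\Tr(\Theta\sA^{l}\beta_{k-l}).
\]
By~\eqref{eq:split} and~\eqref{eq:smooth}, replacing $\Theta\sA^{l}$ by $w_{l}$ causes an error $O(\|\Psi\|_{k}^{2})$. After this replacement every term is nonnegative, by~\eqref{eq:tr}, and so every term is $O(\|\Psi\|_{k+1}^{2})$. Renaming the indices, we obtain
\[
	\Tr(w_{l}\beta_{k})\leq C_{k,l}\|\Psi\|_{k+l+1}^{2}.
\]
The hypothesis says that $L^{2}w_{l}-v(v,\cdot)\geq0$. By~\eqref{eq:tr} again, $(v,\beta_{k}v)\leq L^{2}\Tr(w_{l}\beta_{k})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $U$ be as in Proposition~\ref{prop:inv}, inside a coordinate chart, and let $U_{0}\Subset U_{1}\Subset U$ be coordinate boxes around $p$.

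Choose $\pi\in\Psi^{0}$, with kernel compactly supported in $U\times U$, that is microlocally the identity near $N_{+}$ over $\bar U_{1}$. We require $\ES(\pi)$ to be so close to $N_{+}$ that it avoids $N_{-}$ and the conormals of the slices $\Sigma_{t}$. Over $\bar U_{1}$, the essential support of the real operator $1-\pi-\bar\pi$ lies where $P$ is elliptic. Hence this operator equals $ZP+R$ over $U_{1}$, with $R$ real, smooth and compactly supported in $U\times U$. After replacing $\pi$ by $\pi+R/2$,
\begin{equation}\label{eq:pi}
	\Phi=\pi\Phi+\bar\pi\Phi\quad\text{on }U_{1},\ \text{for all solutions }\Phi .
\end{equation}

Write $r=\rho_{t}\partial^{\alpha}$, and let $h$ be a smooth section with $\{t\}\times\supp h\subset U_{1}$. The wavefront set of $r^{*}h$ is conormal to $\Sigma_{t}$, so $\pi^{*}r^{*}h$ is smooth. The field $\phi[\pi^{*}r^{*}h]$ plays the role of an annihilation operator.

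\begin{lemma}\label{lem:ann}
For all $\alpha$ and all $k,l\geq0$, uniformly in $t$,
\[
	\|\phi[\pi^{*}r^{*}h]\Psi\|_{k}\leq C\,\|h\|_{H^{|\alpha|-1-l/2}}\,\|\Psi\|_{k+l+1}.
\]
\end{lemma}

\begin{proof}
Write $l=2j$ or $l=2j+1$, and apply Corollary~\ref{cor:inv} to $A=\pi$. The section $f=B_{j}^{*}r^{*}h$ is smooth. With $u=FDWf$ we obtain
\[
	\phi[\pi^{*}r^{*}h]=\psi[w^{j}u]+\psi[R_{j}^{*}r^{*}h].
\]
Each $C^{N}$ norm of $R_{j}^{*}r^{*}h$ is bounded by any Sobolev norm of $h$. So Lemma~\ref{lem:low} handles the second term. For the first we use Proposition~\ref{prop:high}.

If $l=2j\geq2$, then $|(w^{j}u,v')|^{2}\leq\|u\|_{L^{2}}^{2}(v',w^{l}v')$. By (F2)--(F4), the operator $rB_{j}WQWB_{j}^{*}r^{*}$ is pseudodifferential of order $2|\alpha|-2j-2$ and depends smoothly on $t$. Thus
\[
	\|u\|_{L^{2}}^{2}=(h,rB_{j}WQWB_{j}^{*}r^{*}h)\leq C\|h\|^{2}_{H^{|\alpha|-1-j}}.
\]

If $l=0$, write $u=\Theta u+(1-\Theta)u$. The operator $(1-\Theta)FDW$ has a smooth kernel, so Lemma~\ref{lem:low} handles $(1-\Theta)u$. For the other part, $|(\Theta u,v')|^{2}\leq\|u\|_{L^{2}}^{2}(v',\Theta v')$, and we use the same bound on $\|u\|_{L^{2}}$.

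If $l=2j+1$, the Cauchy--Schwarz inequality for $W$ gives
\[
	|(w^{j}u,v')|^{2}=|(f,WD^{*}Fw^{j}v')|^{2}\leq(f,Wf)\,(v',w^{l}v').
\]
Here $(f,Wf)=(h,rB_{j}WB_{j}^{*}r^{*}h)$, and the operator in this expression has order $2|\alpha|-2j-3$. This again gives the stated norm of $h$.
\end{proof}

Fix $x_{i}=(t_{i},y_{i})\in U_{0}$ and a component of $E$ for each $i$. Take a real Littlewood--Paley decomposition of $\delta_{y_{i}}$ in $\R^{n-1}$. Multiply it by a fixed cutoff, supported in the spatial part of $U_{1}$ and equal to one near that of $\bar U_{0}$, and by the chosen basis vector. The resulting pieces $h_{i,\nu}$, $\nu\geq0$, satisfy
\[
	\|h_{i,\nu}\|_{H^{s}}\leq C_{s}2^{\nu(s+(n-1)/2)},\qquad s\in\R .
\]
Put $r_{i}=\rho_{t_{i}}\partial^{\alpha_{i}}$ and $a_{i,\nu}=\phi[\pi^{*}r_{i}^{*}h_{i,\nu}]$. Lemma~\ref{lem:ann} with $l=q-1$ gives
\begin{equation}\label{eq:dyadic}
	\|a_{i,\nu}\Psi\|_{k}\leq C\,2^{\nu(e_{i}-q)/2}\,\|\Psi\|_{k+q},\qquad q\geq1 .
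\end{equation}

Since $a_{i,\nu}\Psi\in\cD$, this estimate can be iterated. Consider a product of such operators with distinct indices $i$ in a nonempty set $\mathcal I$. Take $q=e_{i}+1$ for one factor with the largest $\nu$, and $q=e_{i}$ for all the others. This is allowed because $e_{i}\geq1$ for $n\geq3$. In any order of the factors,
\begin{equation}\label{eq:product}
	\Big\|\prod_{i\in\mathcal I}a_{i,\nu_{i}}\,\Omega\Big\|\leq C\,2^{-\frac12\max_{i\in\mathcal I}\nu_{i}}\,\|\Omega\|_{e+1}.
\end{equation}

The function $s^{\omega}_{m}$ is smooth and solves the field equation in each variable. By~\eqref{eq:pi}, the chosen component of the derivative in~\eqref{eq:main} equals
\[
	\sum_{\nu_{1},\dots,\nu_{m}}\omega\Big(\wick{\prod_{i=1}^{m}(a_{i,\nu_{i}}+a_{i,\nu_{i}}^{*})}\Big).
\]
Expand the product. Normal products are symmetric, so in each term we may place the starred factors on the left. Wick's theorem then writes the term as a signed sum of products of contractions, multiplied by the ordinary product of the uncontracted factors in the same order.

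The contractions that occur have the forms $\omega_{0}(a^{*}a')$, $\omega_{0}(aa')$ and $\omega_{0}(a^{*}a'^{*})$. Each contains $W\bar\pi^{*}$ or $\bar\pi W$, and these have smooth kernels. So each contraction is $O(2^{-N(\nu+\nu')})$ for every $N$.

The remaining expectation value is an inner product of two vectors, each of which is either $\Omega$ or of the form in~\eqref{eq:product}. Since $\sum2^{-\frac12\max\nu_{i}}$ converges in any number of variables, the whole sum is at most $C\|\Omega\|_{e+1}^{2}=C\omega(\tau^{e+1})$. All constants are uniform for $x_{i}\in U_{0}$. This proves~\eqref{eq:main}. The statement on Wick polynomials follows by setting $x_{1}=\dots=x_{m}$. \qed

\section{Optimality}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We work in the GNS representation of $\omega_{0}$, which is a Fock representation in which $\cD$ consists of finite particle vectors. If the stated bound held, then $|\langle\Psi,A(p)\Psi\rangle|\leq C\|\Psi\|_{e}^{2}$ on $\cD$. By polarisation, the functional
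\[
	\ell(\Psi)=\langle\Omega,A(p)\Psi\rangle
\]
would be continuous for $\|\cdot\|_{e}$. We show that it is not.

Let $p$ be the origin of the coordinates, and let $\pi$ be a microlocal cutoff to $N_{+}$ near $p$ as in Section~\ref{sec:proof}. By (F1) and (F4), the principal symbol of $\rho_{0}\partial^{\alpha}W\pi^{*}\rho_{0}^{*}$ at $p$ is $(\ri\xi(\eta))^{\alpha}z(\eta)$. Here $\xi(\eta)\in N_{+}$ restricts to $\eta$, and $z$ is invertible and homogeneous of degree $-1$.

Since $n\geq3$, there is $\eta_{0}$ such that no coordinate of $\xi(\eta_{0})$ vanishes. Choose a vector $b$ such that no component of $z(\eta_{0})b$ vanishes. Let $\hat h$ be $b$ times a nonnegative bump function concentrated near $\eta_{0}$. With a cutoff $\kappa$ equal to one near $0$, put
\[
	h_{\lambda}(y)=\lambda^{n/2}\kappa(y)h(\lambda y),\qquad f_{\lambda}=\pi^{*}\rho_{0}^{*}h_{\lambda},\qquad\Psi_{\lambda}=\big(\phi[f_{\lambda}]^{*}\big)^{m}\Omega .
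\]
Then $\|h_{\lambda}\|_{H^{s}}=O(\lambda^{s+1/2})$. Every component of $\partial^{\alpha_{i}}Wf_{\lambda}(p)$ is asymptotic to a nonzero multiple of $\lambda^{e_{i}/2}$. By Wick's theorem, $\ell(\Psi_{\lambda})$ is $m!$ times a product of $m$ such components. Hence for large $\lambda$, and some $c_{0}>0$,
\begin{equation}\label{eq:lower}
	|\ell(\Psi_{\lambda})|\geq c_{0}\lambda^{e/2}.
\end{equation}

Put $f^{(j)}=(QS)^{j}f_{\lambda}$. By (F3) and (F4),
\[
	(f^{(j)},Wf^{(j)})+(f^{(j)},\bar Wf^{(j)})\leq C\|h_{\lambda}\|^{2}_{H^{j-1/2}}\leq C\lambda^{2j}.
\]
So $\phi[f^{(j)}]^{*}$ has norm $O(\lambda^{j})$ on vectors of bounded particle number. By~\eqref{eq:comm}, $\tau^{e}\Psi_{\lambda}$ is a fixed linear combination of the vectors
\[
	\phi[f^{(j_{1})}]^{*}\cdots\phi[f^{(j_{m})}]^{*}\,\tau^{j_{0}}\Omega,\qquad j_{0}+\dots+j_{m}=e .
\]
It follows that $\|\Psi_{\lambda}\|=O(1)$ and $\|\Psi_{\lambda}\|_{e}^{2}=O(\lambda^{e})$.

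The vectors $\lambda^{-e/2}\Psi_{\lambda}$ are thus bounded for $\|\cdot\|_{e}$. For each $\Psi'\in\cD$,
\[
	\langle\Psi',\lambda^{-e/2}\Psi_{\lambda}\rangle_{e}=\lambda^{-e/2}\langle\tau^{e}\Psi',\Psi_{\lambda}\rangle\to0 .
\]
So they tend weakly to zero in the completion of $\cD$ for $\|\cdot\|_{e}$. By~\eqref{eq:lower}, $\ell$ is not continuous for this norm. \qed

\subsection{Proof of Theorem~\ref{thm:failure}}

Let $q=(1,1,0,\dots,0)$, and let $K_{1},K_{2}$ be the closed Euclidean balls of radius $1/100$ around $0$ and $q$. Choose $0\leq F_{i}\leq1$, supported in the interior of $K_{i}$ and equal to one near its centre. Put $F=F_{1}+F_{2}$ and $Q_{i}=D^{*}F_{i}^{2}D$, so that $Q=Q_{1}+Q_{2}$.

Let $\xi_{0}\in N_{+}$ be a covector at the origin whose geodesic passes through $q$. Choose a compactly supported $\pi_{0}\in\Psi^{0}$, elliptic at $\xi_{0}$, with essential support in a narrow conic neighbourhood of $\xi_{0}$, so that $\ES(\pi_{0})\cap N_{+}\subset\cE_{F_{2}}$. Lemma~\ref{lem:div}, applied with the weight $F_{2}$, gives $B\in\Psi^{0}$ with
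\[
	BWQ_{2}W\equiv-\pi_{0}WQ_{1}W .
\]
For smooth $h$ supported in a fixed ball around the origin of $\Sigma_{0}$, define the solutions
\[
	\Phi_{1}(h)=W\pi_{0}^{*}\rho_{0}^{*}h,\qquad\Phi_{2}(h)=WB^{*}\rho_{0}^{*}h .
\]
They have three properties.
\begin{enumerate}[label=(\alph*)]
	\item $\|F_{i}D\Phi_{i}(h)\|_{L^{2}}\leq C\|h\|_{L^{2}}$, by (F3) and (F4).
	\item The map $h\mapsto S\big(Q_{1}\Phi_{1}(h)+Q_{2}\Phi_{2}(h)\big)$ has a smooth kernel, by the choice of $B$ and (F3).
	\item The functional $h\mapsto\Phi_{1}(h)(0)$ is unbounded for the $L^{2}$ norm. Indeed, $\rho_{0}W\pi_{0}^{*}\rho_{0}^{*}$ has order $-1$ and is elliptic on an open cone over the origin, and $|\eta|^{-1}$ is not square integrable at infinity on an open cone in $\R^{n-1}$ when $n\geq3$.
\end{enumerate}

Choose $h_{j}$ bounded in $L^{2}$ with $\operatorname{Re}\Phi_{1}(h_{j})(0)\to\infty$. By Lemma~\ref{lem:runge} there are real solutions $\Phi^{j}$ on all of $\R^{n}$ such that
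\[
	\|\Phi^{j}-\operatorname{Re}\Phi_{i}(h_{j})\|_{C^{j}(K_{i})}\leq1/j,\qquad i=1,2 .
\]
Let $\omega_{j}$ be the composition of $\omega_{0}$ with the automorphism $\phi\mapsto\phi+\Phi^{j}$. This is a Hadamard state, and $\omega_{j}(\phi(0))=\Phi^{j}(0)\to\infty$. Moreover
\[
	\omega_{j}(T^{k})=\omega_{0}\Big(\big(T+\phi[Q\Phi^{j}]+\tfrac12\|FD\Phi^{j}\|_{L^{2}}^{2}\big)^{k}\Big).
\]
The numbers $\|FD\Phi^{j}\|_{L^{2}}$ are bounded by (a). By (b), the sequence $GQ\Phi^{j}$ is bounded in $C^{\infty}(\R^{n})$. By~\eqref{eq:slice}, $\phi[Q\Phi^{j}]=\phi[f_{j}]$, where $f_{j}=[P,\vartheta]GQ\Phi^{j}$ is bounded in $\Cc(\R^{n})$. The vacuum expectation values of products of $T$ and smeared fields are continuous in the test functions. Hence $\omega_{j}(T^{k})$ is bounded in $j$ for every $k$. \qed

\section{Examples}

\subsection{Klein--Gordon operator}\label{sec:KG}

Let $P$ be the minimally coupled Klein--Gordon operator of mass $\mathrm m>0$. Let $v$ be a unit timelike vector field, completed locally to an orthonormal frame $(v_{a})$. The classical energy density is
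\[
	T_{\mu\nu}v^{\mu}v^{\nu}=\tfrac12\Big(\sum_{a}(v_{a}\phi)^{2}+\mathrm m^{2}\phi^{2}\Big).
\]
This is $\frac12|D\phi|^{2}$ for $D\phi=(\nabla\phi,\mathrm m\phi)$, if $T^{*}M$ carries the Riemannian metric determined by $v$. The renormalised average $T_{\mu\nu}(v^{\mu}v^{\nu}F^{2})$ differs from~\eqref{eq:T} by a constant. In four dimensions Theorem~\ref{thm:main} gives
\[
	|\omega(\phi(x))|\leq C\omega(\tau^{3}),\qquad|\omega(\wick{\phi^{2}}(x))|\leq C\omega(\tau^{5}),\qquad|\omega(T_{\mu\nu}(x))|\leq C\omega(\tau^{9}).
\]

\subsection{Other normally hyperbolic operators}

For any $P$ as in Section~\ref{sec:setup} one may take $D\phi=(\nabla\phi,\phi)$, with any connection. This covers massless and nonminimally coupled fields, multiplets, and charged fields in an external gauge potential. The term $\phi$ in $D\phi$ cannot be omitted in general. For the massless minimally coupled field, adding a constant to $\phi$ leaves the stress tensor unchanged.

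\subsection{Admissible weights}\label{sec:weights}

Take $\varrho=\epsilon^{2}-|x-p|^{2}$ in any chart around $p$. For small $\epsilon$ this gives weights of type (II), by strong causality, and $f_{0}$ can be chosen so that $F=1$ near $p$. In Minkowski spacetime the support may be any convex body with smooth boundary containing $p$ in its interior. An example is a thin tube around a timelike segment.

Let $\kappa\in\Cc(\Sigma)$ be nonzero at $p$, and let $\chi(0)\neq0$. Then $F=\chi(t)\kappa(y)$ is of type (I) once the support of $\chi$ is small enough. If $\Sigma$ is compact, every weight without zeros on $\Sigma_{0}$ is of type (I).

\subsection{Operator products and compactness}

An element $A\in\cW$ whose kernels are supported in powers of $U_{0}$ involves finitely many distributions of finite order. So $|\omega(A)|\leq C\omega(\tau^{k})$ for some $k$. In particular this applies to all moments of any other averaged energy density supported in $U_{0}$.

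For the scalar field, Taylor's theorem and~\eqref{eq:main} give an operator product expansion whose remainder is uniform in the state:
\[
	\Big|\omega\Big(\phi(x)\phi(x')-W(x,x')-\sum_{|\alpha|<r}\frac{(x-x')^{\alpha}}{\alpha!}\,\wick{(\partial^{\alpha}\phi)\,\phi}(x')\Big)\Big|\leq C|x-x'|^{r}\,\omega(\tau^{2n-3+2r})
\]
for $x,x'\in U_{0}$. Finally, suppose that each moment of $T$ is bounded along a sequence of Hadamard states. By the Arzel\`a--Ascoli theorem, there is a subsequence along which every $s_{m}$ converges in $C^{\infty}(U_{0}^{m})$.

\appendix

\section{Transport across the boundary of the support}

\begin{lemma}\label{lem:boundary}
Let $F$ be of type (II), and let $U$ and $B$ be as in the proof of Proposition~\ref{prop:inv}. Then $QWB^{*}$ has a decomposition~\eqref{eq:step1}.
\end{lemma}

\begin{proof}
Let $\cJ$ be the Fr\'echet space of smooth sections $a$ that vanish on $\{\varrho\leq0\}$ and satisfy
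\[
	|\partial^{\gamma}a|\leq C_{\gamma,\theta}\,\re^{-\theta/\varrho}\quad\text{on }\{\varrho>0\},\ \text{for all }\gamma\text{ and all }0<\theta<2 .
\]
This space is stable under differentiation and under multiplication by smooth functions, and it contains the coefficients of $Q$. For $a\in\cJ$ the quotient $F^{-1}a$ extends smoothly by zero. Call a compactly supported kernel $R(z,x)$ \emph{negligible} if $x\mapsto R(\cdot,x)$ is smooth with values in $\cJ$. Such a kernel equals $D^{*}F(F^{-1}I^{*}R)$, so it can be absorbed in the last term of~\eqref{eq:step1}.

Put $Y=WB^{*}$. By a partition of unity it suffices to decompose $\zeta QY$ for cutoffs $\zeta$ of three kinds. If $\zeta\in\Cc(\cO)$, we put the term in $X_{1}$. If $\supp\zeta\cap\supp F$ meets no null geodesic through $\bar U$, the term is negligible. It remains to treat $\zeta$ supported in an arbitrarily small neighbourhood of a point $z_{0}$ of such a geodesic with $\varrho(z_{0})=0$.

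Use coordinates $(t,y)$ centred at $z_{0}$. A solution with wavefront set in $N_{+}$ is given near $z_{0}$, modulo smooth sections, by the geometric optics parametrix applied to its restriction to $\{t=0\}$~\cite[Ch.~VIII]{Tay}. Hence near $z_{0}$
\[
	Y\equiv\Op(a)V,\qquad V=\kappa\rho_{0}Y,\qquad\Op(a)u\,(z)=\int\re^{\ri\varphi(z,\eta)}a(z,\eta)\hat u(\eta)\,\rd\eta .
\]
Here $\kappa$ is a cutoff near $y=0$ and $a$ is a symbol of order zero. The phase $\varphi$ solves the eikonal equation, with $\varphi(0,y,\eta)=y\cdot\eta$ and $\rd_{z}\varphi\in N_{+}$. The smooth error becomes negligible after $\zeta Q$ is applied.

The singularities of $Y$ over $z_{0}$ belong to geodesics along which $\varrho$ has nonzero derivative. Shrink the support of $\kappa$ and apply conic cutoffs in $\eta$. We may then assume that $\rd\varrho/\rd t$ is bounded away from zero, with a fixed sign, along all the relevant rays of $\varphi$ near $z_{0}$. Suppose that $\rd\varrho/\rd t\leq-c_{1}<0$. The other sign is treated by reversing time.

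Choose $\delta$ and $\zeta$ so that $\supp\zeta\subset\{|t|<\delta/2\}$, and so that the rays through $\supp\zeta$ stay in this neighbourhood for $|t|\leq\delta$. We have $\zeta Q\Op(a)=\Op(b)$, where $b$ is a symbol of order two with values in $\cJ$. Also
\[
	\re^{-\ri\varphi}P\re^{\ri\varphi}=L+P,
\]
where $L$ is the transport operator along the rays, homogeneous of degree one in $\eta$. Solve
\[
	Lb_{0}=b,\qquad Lb_{j+1}=-Pb_{j}
\]
for $|t|\leq\delta$, with zero data at $t=\delta$.

The value of a solution at $z$, and each of its derivatives, involves the right-hand side only at $z$ and at later points of the ray through $z$. At those points $\varrho\leq\varrho(z)$. So $b_{j}$ is a symbol of order $1-j$ satisfying the estimates that define $\cJ$. Let $b'\sim\sum b_{j}$ be an asymptotic sum within this class. Then $(P\Op(b')-\Op(b))V$ satisfies the estimates of a negligible kernel for $|t|\leq\delta$.

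The symbol $b'$ vanishes for $t\geq\delta/2$. Let $\vartheta(t)$ equal one for $t\geq-3\delta/4$ and vanish near $t\leq-\delta$. Up to a negligible kernel,
\[
	\zeta QY=P\vartheta\Op(b')V-[P,\vartheta]\Op(b')V .
\]
Every point of $\supp\rd\vartheta$ at which $b'$ is nonzero is reached by following a ray backwards from $\{\varrho\geq0\}$ for a time at least $\delta/4$. So $\varrho\geq c_{1}\delta/4$ there. The last term is therefore compactly supported in $\cO\times U$. Its twisted wavefront set lies in $C_{+}$, and we put it in $X_{1}$.
\end{proof}

\section{An approximation lemma}

The following proof uses Malgrange's duality method for approximation theorems of Runge type~\cite{Mal}.

\begin{lemma}\label{lem:runge}
Let $P$ be the Klein--Gordon operator on Minkowski spacetime of dimension $n\geq3$, and let $K_{1},K_{2}$ be the balls in the proof of Theorem~\ref{thm:failure}. For any two solutions $\Phi_{1},\Phi_{2}$, the pair $(\Phi_{1}|_{K_{1}},\Phi_{2}|_{K_{2}})$ is a limit in $C^{\infty}(K_{1})\oplus C^{\infty}(K_{2})$ of pairs $(\Phi|_{K_{1}},\Phi|_{K_{2}})$, where $\Phi$ is a solution.
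\end{lemma}

\begin{proof}
Let $f_{i}$ be distributions supported in $K_{i}$, and suppose that $f=f_{1}+f_{2}$ annihilates all solutions. By the Hahn--Banach theorem it suffices to show that each $f_{i}$ does so.

We have $Gf=0$. So $u=G^{\ret}f=G^{\adv}f$ has compact support, and $Pu=f$. By~\cite[Thm.~7.3.2]{H1}, $\supp u$ lies in the convex hull of $K_{1}\cup K_{2}$. In particular $|y_{2}|\leq1/100$ on $\supp u$.

Suppose that $\supp u$ meets $\{t=1/2\}$. Consider the function
\[
	\lambda=y_{2}-\tfrac12\big(t-\tfrac12\big)^{2}
\]
on the compact set $\supp u\cap\{1/4\leq t\leq3/4\}$. It is at least $-1/100$ at some point. At $t=1/4$ and $t=3/4$ it is at most $1/100-1/32<-1/100$. Its maximum is therefore attained at a point with $1/4<t<3/4$. Near that point $Pu=0$, the covector $\rd\lambda$ is spacelike, and $u$ vanishes on one side of the level set of $\lambda$. Holmgren's theorem~\cite[Thm.~8.6.5]{H1} then shows that $u$ vanishes near this point of its support, which is a contradiction.

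Hence $u=u_{1}+u_{2}$, with compact supports in $\{t<1/2\}$ and $\{t>1/2\}$. It follows that $f_{i}=Pu_{i}$, and so $f_{i}$ annihilates every solution.
\end{proof}

\end{document}
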